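\documentclass[12pt]{article}

\usepackage[width=17.5cm,height=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\KGL}{\mathsf{KGL}}
\newcommand{\kgl}{\mathsf{kgl}}
\newcommand{\KQ}{\mathsf{KQ}}
\newcommand{\kq}{\mathsf{kq}}
\newcommand{\HZ}{\mathsf{H}\Z}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Pur}{\mathsf{P}}
\newcommand{\Sph}{\mathsf{S}}
\newcommand{\pis}{\underline{\pi}}
\newcommand{\KMW}{\mathbf{K}^{\mathrm{MW}}}
\newcommand{\KMil}{\mathbf{K}^{\mathrm{M}}}
\newcommand{\KWitt}{\mathbf{K}^{\mathrm{W}}}
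\newcommand{\hyp}{\mathsf{h}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\let\iso=\cong

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The zeroth Milnor-Witt stem over the integers, by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A simpler proof is given of R\"ondigs' theorem on the zeroth
  Milnor-Witt stem of the motivic sphere spectrum over $\Z$ and
  $\Z_{(p)}$, including the comparison with very effective hermitian
  $K$-theory. The sphere spectrum satisfies absolute purity in low
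  degrees, which turns its localization sequence into the residue
  sequence for the Milnor-Witt $K$-theory of $\Q$. No hermitian
  $K$-group is computed in positive characteristic.
\end{abstract}

\section{Introduction}

Over a field, the endomorphisms of the motivic sphere spectrum, graded
by the smash powers of $\Gm$, form the Milnor-Witt $K$-theory of that
field. This is Morel's Theorem \cite{morel.intro,morel.at}. Bachmann and
{\O}stv{\ae}r proved a $2$-local version in weight zero for $2$-regular
number rings containing $\frac12$ \cite{bo}. Recently R\"ondigs treated
the integers themselves \cite[Theorem 5.2]{roendigs}. In his result,
$\kq$ is the very effective cover of the hermitian $K$-theory spectrum
$\KQ$ of \cite{chn}.

\begin{theorem}\label{thm:main}
  Let $R$ be $\Z$ or $\Z_{(p)}$.
  \begin{enumerate}
  \item The unit map $\pi_{s+(\star)}\unit_R\to\pi_{s+(\star)}\kq_R$ is
    bijective for $s\leq 0$ and surjective for $s=1$.
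  \item The stem $\pi_{s+(\star)}\unit_R$ vanishes for $s<0$.
  \item If $R=\Z$ or $p>5$, the canonical map
    $\KMW_\star(R)\to\pi_{0-(\star)}\unit_R$ from naive Milnor-Witt
    $K$-theory is an isomorphism.
  \end{enumerate}
\end{theorem}

The argument in \cite{roendigs} first computes $\kq_R$ with the slice
spectral sequence and then descends to the sphere. It requires two stems
of $\kq$ and the $\eta$-inversion of $\kq$ over fields of characteristic
$2$, and it ends with a passage to cellular spectra.

The proof given here starts with the sphere. Its one tool is the functor
$\Psi=i^\ast j_\ast\colon\SH(\Q)\to\SH(\FF_p)$ from the generic to the
closed point of $\Spec(\Z_{(p)})$. This functor preserves connectivity,
so its values in low degrees depend only on homotopy sheaves over $\Q$.
Purity for motivic cohomology accounts for the Milnor $K$-theory part of
the sphere. The remaining part, Witt $K$-theory, is handled by one
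vanishing statement (Lemma~\ref{lem:vanishing}). The outcome is absolute
purity for the sphere in low degrees (Theorem~\ref{thm:purity}). Parts 2
and 3 of Theorem~\ref{thm:main} then reduce to symbol computations in
$\KMW(\Q)$. Part 1 follows from the same purity statement and from facts
about $\kq$ in characteristic zero.

No spectral sequence for $\kq$ has to be analyzed, and the very
effective Wood sequence is needed only over $\Q$. No result of
\cite{roendigs} is used, nor is the Hopkins-Morel equivalence at the
characteristic \cite{bachmann-hopkins}.

Several ideas are borrowed. Allowing closed fibers one degree less
connectivity than the generic fiber is the principle behind the perverse
homotopy $t$-structure \cite{bondarko-deglise,bouis-kundu}. Bachmann
studied Witt $K$-theory through $(\HZ/2)/\tau$ over Dedekind schemes
containing $\frac12$ \cite{bachmann.dedekind}, and he used finite
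cohomological dimension to exclude $\eta$-divisible elements in
\cite{bachmann.conservative}. The extension of the unit of $\kq$ over
the cone of $\nu$ also occurs in \cite{kro}. The symbol computations
adapt classical arguments from \cite{milnor,bass-tate}.

\subsubsection*{Notation}
As in \cite{roendigs}, $S^{s+(w)}=S^s\wedge\Gm^{\wedge w}$, and
$\pi_s\E=\bigoplus_w\pi_{s+(w)}\E$ is the $s$-th Milnor-Witt stem of a
motivic spectrum $\E$. Homotopy sheaves are denoted $\pis_s\E$, and
$\pi_s\E(L)$ is their value on a field $L$. Such test fields are always
finitely generated over the prime field. A subscript indicates the base.
The Hopf maps $\eta\in\pi_{0+(1)}\unit$, $\eta_\Top\in\pi_{1+(0)}\unit$
and $\nu\in\pi_{1+(2)}\unit$ are defined over $\Z$. The spectra $\HZ$
\cite{spitzweck} and $\KQ$ \cite[Prop.~8.2.1]{chn} are stable under base
change. For a subring $R\subset\Q$, the symbol $\bigoplus_p$ is the sum
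over the primes which are not units in $R$.

\section{Milnor-Witt $K$-theory}\label{sec:kmw}

\begin{defn}
  For a commutative ring $A$, the graded ring $\KMW(A)$ is generated by
  symbols $[u]$, $u\in A^\times$, of degree $1$ and a central element
  $\eta$ of degree $-1$. The relations are $[u][v]=0$ if $u+v=1$,
  $[uv]=[u]+[v]+\eta[u][v]$, and $\hyp\eta=0$, where $\hyp=2+\eta[-1]$.
  Set $\KMil(A)=\KMW(A)/\eta$ and $\KWitt(A)=\KMW(A)/\hyp$.
\end{defn}

The relations imply $\hyp[-1]=[1]=0$. For every field $L$ one has
$\KWitt_n(L)\iso I^n(L)$, the $n$-th power of the fundamental ideal of
the Witt ring (the whole ring if $n\leq0$), and $\eta$ acts as the
inclusion \cite{morel.ideal,carlier}. In particular $\eta$ is injective
on $\KWitt(L)$, and
\begin{equation}\label{eq:kmw}
  0\to\KWitt_{n+1}(L)\xrightarrow{\eta}\KMW_n(L)\to\KMil_n(L)\to0
\end{equation}
is exact. The residue map
$\partial_p\colon\KMW_n(\Q)\to\KMW_{n-1}(\FF_p)$ is determined by
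\begin{equation}\label{eq:residue}
  \partial_p(x)=0,\qquad\partial_p([p]x)=\bar x
  \qquad\text{for }x\in\KMW(\Z_{(p)}),
\end{equation}
and its kernel is the image of $\KMW(\Z_{(p)})$
\cite[Theorems 3.15 and 3.22]{morel.at}.

The case $R=\Z_{(p)}$ needs a lemma, which plays no role for $R=\Z$. It
uses that $\KMil_2(\Z_{(p)})\to\KMil_2(\Q)$ is injective for $p>5$
\cite{dennis-stein}, \cite[\S8]{vdk}, with image the kernel of the tame
symbol at $p$.

\begin{lemma}\label{lem:degree3}
  Let $R=\Z_{(p)}$ with $p>5$, and let $n\geq3$. Then $[-1]^n$ generates
  each of the groups $\KWitt_n(R)$, $\KMil_n(R)$ and $\KMW_n(R)$.
\end{lemma}

\begin{proof}
  The ring $\KWitt(R)$ is commutative and satisfies $[u^2]=0$
  \cite[Lemma 4.4]{schlichting}, \cite[\S3.3]{gsz}. Let
  $a,b,c\in R^\times$ with $a>0$, and consider the equation
  \[ a=u-cv,\qquad u=x^2-by^2,\quad v=z^2-bw^2. \]
  By Meyer's theorem, this smooth quadric has a rational point, so it
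  satisfies weak approximation. Modulo $p$ it has a point with
  $uvxyzw\neq0$: choose $u,v\neq0$ first, and note that each of the two
  conics has at least $p-1>4$ points. Hensel's lemma and weak
  approximation give a solution with all six entries in $R^\times$. The
  Steinberg relation yields $[u][b]=[v][b]=[au][cuv]=0$ in $\KWitt(R)$.
  Multiplying the last equation by $[b]$ gives $[a][b][c]=0$. Hence
  every product of $n$ symbols is $0$ or $[-1]^n$. Since
  $\eta[-1]=-2$ in $\KWitt(R)$, the first claim follows.

  Next, $2\KMil_3(R)=0$. To see this, localize at a prime $q$. By Tate's
  computation of $\KMil_2(\Q)$, the group $\KMil_2(R)$ is generated by
  $\{-1,-1\}$ and elements $e$ whose only nontrivial tame symbol is some
  $g\in\FF_\ell^\times$, with $\ell\neq p$. One may assume $\ell\neq q$.
  It suffices to show $2e\cdot\{c\}=0$ for every prime $c\neq p$. Choose
  a large prime $r$ with $r\equiv g\bmod\ell$ and $r\equiv-1\bmod q^2$,
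  and also $r\equiv1\bmod c$ if $c\notin\{\ell,q\}$. The $q$-part of
  $\FF_r^\times$ has order at most $2$. Comparing tame symbols gives
  $2\{r,\ell\}=\pm2e$, and $2\{r,c\}=0$ if $c\neq\ell$. Thus
  $2e\cdot\{c\}=\pm2\{r,\ell,c\}$ vanishes for $c\neq\ell$. It also
  vanishes for $c=\ell$, because $\{\ell,\ell\}=\{\ell,-1\}$.

  Therefore $\KMil_n(R)=\KMil_n(R)/2$ is a quotient of $\KWitt_n(R)$,
  which gives the second claim. The subgroup $\hyp\KMW_n(R)$ is a
  quotient of $\KMil_n(R)$, generated by $\hyp[-1]^n=0$. So
  $\KMW_n(R)=\KWitt_n(R)$.
\end{proof}

\begin{proposition}\label{prop:residue}
  For every subring $R\subset\Q$, the map
  $\partial\colon\KMW_n(\Q)\to\bigoplus_p\KMW_{n-1}(\FF_p)$ is
  surjective. If $R=\Z$, or $R=\Z_{(p)}$ with $p>5$, then $\KMW_n(R)$
  maps isomorphically onto its kernel.
\end{proposition}

\begin{proof}
  For integers $0<u_1,\dotsc,u_r<p$, the element
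  $\eta^m[p][u_1]\dotsm[u_r]$ has residue
  $\eta^m[\bar u_1]\dotsm[\bar u_r]$ at $p$ and no residue at larger
  primes. Surjectivity follows by induction on $p$.

  Let $R=\Z$. The ring $\KMW(\Z)$ is spanned by $1$, $\eta[-1]$, and the
  powers of $[-1]$ and of $\eta$. Rank and signature show that these are
  independent in $\KMW(\Q)$. Now suppose $\partial x=0$. The image of
  $x$ in $\KMil_n(\Q)$ has trivial tame symbols, so it comes from
  $\KMil_n(\Z)$ \cite[Example 1.8]{milnor}. By (\ref{eq:kmw}) one may
  thus assume $x=\eta y$ with $y\in I^{n+1}(\Q)$. All second residues of
  $y$ vanish, so $y$ lies in $\Z\subset W(\Q)$ \cite[IV.2.1]{mh}. If
  $n\geq0$, the signature of $y$ is divisible by $2^{n+1}$, whence $y$
  is a multiple of $[-1]^{n+1}$. If $n<0$, it is a multiple of
  $\eta^{-n-1}$.

  Let $R=\Z_{(p)}$ with $p>5$. Only the injectivity of
  $\rho\colon\KMW_n(R)\to\KMW_n(\Q)$ remains. For $n\geq3$ it follows
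  from Lemma~\ref{lem:degree3}. Proceed by descending induction, and let
  $\rho(x)=0$ in degree $n\leq2$. Since $\KMil_n(R)$ injects into
  $\KMil_n(\Q)$, one has $x=\eta y$. By (\ref{eq:kmw}), $\rho(y)=\hyp z$
  for some $z$, and then $\hyp\,\partial_pz=0$. The $2$-torsion of
  $\KMil(\FF_p)$ is generated by $\{-1\}$, so $\partial_pz$ lies in the
  ideal $(\eta,[-1])$. As $\hyp$ annihilates $\eta$ and $[-1]$, and
  $\partial_p$ is surjective, $z$ can be chosen with $\partial_pz=0$.
  Then $z=\rho(z')$. The induction hypothesis gives $y=\hyp z'$, and so
  $x=0$.
\end{proof}

\section{Connectivity, effectivity, and purity}\label{sec:conn}

A motivic spectrum $\E$ over a field is \emph{$n$-connective} if
$\pis_s\E=0$ for $s<n$. Homotopy sheaves vanish if they vanish on all
fields. The heart of this $t$-structure consists of homotopy modules,
such as $\KMW=\pis_0\unit$, $\KWitt$ and $\KMil$
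\cite{morel.intro,morel.at}. For effective spectra, one weight suffices
to test connectivity.

\begin{lemma}[{\cite[Prop.~4]{bachmann.slices}}]\label{lem:weight}
  A $q$-effective spectrum $\E$ over a perfect field is $n$-connective
  if and only if $\pis_{s+(q)}\E=0$ for all $s<n$.
\end{lemma}

Fix a prime $p$. Let $i\colon\Spec(\FF_p)\to\Spec(\Z_{(p)})$ and
$j\colon\Spec(\Q)\to\Spec(\Z_{(p)})$ be the inclusions, and set
$\Psi=i^\ast j_\ast$. This functor is exact and preserves colimits. It
commutes with all suspensions and with the action of
$\pi_{\ast+(\star)}\unit_{\Z_{(p)}}$. For $\E\in\SH(\Z)$, write $\Psi\E$
for $\Psi(\E_\Q)$. Localization \cite{mv} and continuity give a cofiber
sequence
\begin{equation}\label{eq:glue}
  i^!\E\to i^\ast\E\to\Psi\E
\end{equation}
and, for every subring $R\subset\Q$, a long exact sequence
\begin{equation}\label{eq:loc}
  \dotsm\to\pi_{s+1}\E_\Q\to\bigoplus_p\pi_si^!\E\to\pi_s\E_R\to
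  \pi_s\E_\Q\to\bigoplus_p\pi_{s-1}i^!\E\to\dotsm.
\end{equation}

\begin{defn}
  The second map in (\ref{eq:glue}) and its product with
  $[p]\in\pi_{0-(1)}\unit_\Q$ define
  \[ \theta_\E\colon i^\ast\E\oplus\Sigma^{-(1)}i^\ast\E\to\Psi\E. \]
  Let $\Pur(\E)$ be the cofiber of $\theta_\E$. It is an exact functor
  of $\E$.
\end{defn}

By (\ref{eq:glue}) there is a cofiber sequence
\begin{equation}\label{eq:purity}
  \Sigma^{-1-(1)}i^\ast\E\to i^!\E\to\Sigma^{-1}\Pur(\E).
\end{equation}
Its first map is multiplication with the boundary of $[p]$. Up to a
unit, this is the purity transformation of \cite{djk}. Indeed, the
fundamental class of the zero section of $\A^1$ is the boundary of
$[t]$, and fundamental classes commute with the transverse base change
$t\mapsto p$. Absolute purity for $\HZ$ \cite{spitzweck},
\cite[Prop.~8.3]{fs} and for $\KQ$ \cite[Theorem 8.4.2]{chn} therefore
reads
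\begin{equation}\label{eq:pure}
  \Pur(\HZ)\simeq0\simeq\Pur(\KQ).
\end{equation}

The functor $\Psi$ can be computed levelwise. Let $\psi=i^\ast j_\ast$
be its analogue for $\A^1$-invariant Nisnevich sheaves of spectra. If
$(\E_n)$ is the $\Gm$-$\Omega$-spectrum underlying $\E\in\SH(\Q)$, then
$\Psi\E$ is the spectrification of $(\psi\E_n)$. Over a field,
$\Gm$-loops induce the contraction $M\mapsto M_{-1}$ on homotopy sheaves
\cite[\S4.3]{morel.intro}. Hence
\begin{equation}\label{eq:level}
  \pi_{s-(n)}\Psi\E(L)\iso\colim_m\,(\pis_s\psi\E_{n+m})_{-m}(L).
\end{equation}
Here $M_{-m}(L)$ is a subgroup of $M(L(t_1,\dotsc,t_m))$.

Let $G$ be an $\A^1$-invariant Nisnevich sheaf of spectra over $\Q$. Let
$G^\flat$ be the cofiber of $j_\sharp G\to j_\ast G$, formed in
Nisnevich sheaves without $\A^1$-localization. On a smooth
$\Z_{(p)}$-scheme, $G^\flat$ is supported on the closed fiber. Its stalk
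at a point of that fiber with henselian local ring $A$ is $G(A[1/p])$.
Gersten injectivity \cite[Prop.~3.6]{bouis-kundu}, which goes back to
\cite{schmidt-strunk}, says that the homotopy groups of an
$\A^1$-invariant Nisnevich sheaf on $A$ inject into those on the
localization $A_{(p)}$. For $j_\ast G$ this means that
\begin{equation}\label{eq:gersten}
  \pi_sG(A[1/p])\to\pi_sG(\Frac A)\quad\text{is injective.}
\end{equation}
Every field $L$ of characteristic $p$ is the residue field of the local
ring $V$ of a smooth $\Z_{(p)}$-scheme at a generic point of its closed
fiber. Call $V$ a \emph{lift} of $L$.

\begin{lemma}\label{lem:psi}
  If $V$ is a lift of $L$, then
  $\psi G(L)\simeq\lvert G^\flat(\Delta^\bullet_V)\rvert$. The functor
  $\Psi$ preserves $n$-connective spectra.
\end{lemma}

\begin{proof}
  By the localization theorem, $i_\ast\psi G$ is the motivic
  localization of $G^\flat$. The presheaf
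  $\lvert G^\flat(-\times\Delta^\bullet)\rvert$ is $\A^1$-invariant. It
  satisfies Nisnevich excision, because colimits of spectra preserve
  cartesian squares. So it is that localization, and evaluation on $V$
  gives the formula.

  If $G$ is connective, so are the stalks of $G^\flat$, by
  (\ref{eq:gersten}). Now $G^\flat(\Delta^r_V)$ is Nisnevich
  hypercohomology of the $r$-dimensional scheme $\Delta^r_L$, hence
  $(-r)$-connective. The $r$-th layer of the skeletal filtration of
  $\lvert G^\flat(\Delta^\bullet_V)\rvert$ is a retract of
  $\Sigma^rG^\flat(\Delta^r_V)$. Thus $\psi G$ is connective, and
  (\ref{eq:level}) concludes the proof.
\end{proof}

\section{Witt $K$-theory}\label{sec:witt}

Witt $K$-theory of a nonreal field of finite transcendence degree
vanishes in high degrees. The next lemma shows that $\Psi$ retains this
property.

\begin{lemma}\label{lem:vanishing}
  Let $L$ have transcendence degree $d$ over $\FF_p$. Then
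  $\pi_{s-(n)}\Psi\KWitt(L)=0$ for $n>d+s+2$.
\end{lemma}

\begin{proof}
  By (\ref{eq:level}) it suffices to prove $\pi_s\psi\KWitt_n(L)=0$ for
  all $L$ and all $n>d+s+2$. Indeed, passing to $L(t_1,\dotsc,t_m)$
  raises both $n$ and $d$ by $m$.

  Let $V$ be a lift of $L$, and let $Y=\A^r_L$ be the closed fiber of
  $\A^r_V$. If $M$ is a strictly $\A^1$-invariant sheaf over $\Q$, then
  (\ref{eq:gersten}) shows that $M^\flat$ is a sheaf of abelian groups
  on $Y$. In particular $M\mapsto M^\flat$ is exact. The fields
  $\Frac A$ which occur have transcendence degree $d+r$ over $\Q$. They
  contain an imaginary quadratic field, so their $2$-cohomological
  dimension is at most $d+r+2$. The Milnor conjectures
  \cite{voevodsky,ovv} and (\ref{eq:gersten}) give
  \begin{equation}\label{eq:top}
    (\KWitt_n)^\flat=0\text{ on }Y\qquad\text{for }n>d+r+2.
  \end{equation}
  Call a Nisnevich sheaf on $Y$ \emph{acyclic} if its higher cohomology
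  on $Y$ vanishes. Suppose all $(\KWitt_n)^\flat$ are acyclic, for all
  $r$. Then Lemma~\ref{lem:psi} presents $\psi\KWitt_n(L)$ by a
  simplicial abelian group whose term in degree $s$ vanishes for
  $n>d+s+2$, as required.

  By (\ref{eq:top}) and descending induction, it remains to prove that
  $(\KWitt_n/\KWitt_{n+1})^\flat=(\KMil_n/2)^\flat$ is acyclic. The sheaf
  $\KMil_n/2$ is the sheafification of $H^n_\et(-,\Z/2)$. Since these
  sheaves have no higher cohomology on $A[1/p]$, the stalk of
  $(\KMil_n/2)^\flat$ is $H^n_\et(A[1/p],\Z/2)$. In other words,
  \[ (\KMil_n/2)^\flat\iso R^n\epsilon_\ast(i^\ast Rj_\ast\Z/2), \]
  where $i^\ast Rj_\ast$ is formed in the \'etale topology of $\A^r_V$,
  and $\epsilon$ is the projection from the \'etale to the Nisnevich
  site of $Y$. Strictly $\A^1$-invariant sheaves and quasi-coherent
  sheaves on $Y$ are acyclic. So are extensions of acyclic sheaves and
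  cokernels of injections between them.

  If $p$ is odd, smooth base change gives
  $i^\ast Rj_\ast\Z/2\simeq\Z/2\oplus\Z/2[-1]$. The sheaf in question is
  then $\KMil_n/2\oplus\KMil_{n-1}/2$, which is acyclic.

  Let $p=2$, and set $M^n=i^\ast R^nj_\ast\Z/2$. The theorem of Bloch
  and Kato \cite[Cor.~1.4.1]{bloch-kato}, for absolute ramification
  index one, provides the first of the two exact sequences
  \begin{gather*}
    0\to\Omega^{n-1}_Y\to M^n\to
    \Omega^n_{Y,\log}\oplus\Omega^{n-1}_{Y,\log}\to0,\\
    0\to\Omega^n_{Y,\log}\to\Omega^n_Y\xrightarrow{C^{-1}-1}
    \Omega^n_Y/d\Omega^{n-1}_Y\to0
  \end{gather*}
  of \'etale sheaves. The sheaf
  $\epsilon_\ast\Omega^n_{Y,\log}\iso\KMil_n/2$ is strictly
  $\A^1$-invariant \cite{geisser-levine}, and
  $\Omega^n_Y/d\Omega^{n-1}_Y$ is quasi-coherent via Frobenius. By the
  second sequence, $R^q\epsilon_\ast\Omega^n_{Y,\log}$ is acyclic for
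  $q\leq1$ and zero for $q>1$. By the first, the same holds for
  $R^q\epsilon_\ast M^n$. Hence $(\KMil_n/2)^\flat$, an extension of
  $\epsilon_\ast M^n$ by $R^1\epsilon_\ast M^{n-1}$, is acyclic.
\end{proof}

\begin{proposition}\label{prop:witt}
  The sheaf $\pis_s\Psi\KWitt$ vanishes for $s\notin\{0,2\}$. The map
  $\theta_\unit$ induces an isomorphism
  $\KWitt\oplus\Sigma^{-(1)}\KWitt\iso\pis_0\Psi\KWitt$.
\end{proposition}

\begin{proof}
  Let $\T\in\SH(\Z)$ be the cofiber of
  $\tau\colon\Sigma^{1-(1)}\HZ/2\to\HZ/2$, where $\tau$ is the class of
  $-1\in\mu_2(\Z)$. In characteristic different from $2$ one has
  $\T\simeq\KMil/2$ \cite{voevodsky}. In characteristic $2$ one has
  $\tau=0$ and $\HZ/2\simeq\KMil/2$ \cite{geisser-levine}, so
  $\T\simeq\KMil/2\oplus\Sigma^{2-(1)}\KMil/2$. By (\ref{eq:pure}),
  $\theta_\T$ is an equivalence. Hence $\Psi(\KMil/2)$ has homotopy
  sheaves only in degrees $0$ and $2$, and the zeroth one is
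  $\KMil/2\oplus\Sigma^{-(1)}\KMil/2$.

  Apply $\Psi$ to the cofiber sequence
  $\Sigma^{(1)}\KWitt\xrightarrow{\eta}\KWitt\to\KMil/2$, and evaluate
  on a field $L$. For $s\notin\{0,2\}$, multiplication with $\eta$ is
  surjective on $\pi_s\Psi\KWitt(L)$. So this group vanishes by
  Lemma~\ref{lem:vanishing}. For $s=0$, the groups
  $W_n=\pi_{0-(n)}\Psi\KWitt(L)$ fit into exact sequences
  \[ 0\to W_{n+1}\xrightarrow{\eta}W_n\to
    \KMil_n(L)/2\oplus\KMil_{n-1}(L)/2\to0. \]
  The groups $\KWitt_n(L)\oplus\KWitt_{n-1}(L)$ fit into sequences of
  the same form, and $\theta_\unit$ maps them compatibly to $W_n$. Both
  sides vanish for large $n$, by Lemma~\ref{lem:vanishing} and because
  $I^n(L)=0$ for large $n$. Descending induction on $n$ finishes the
  proof.
\end{proof}

\section{The sphere spectrum}\label{sec:sphere}

The input from characteristic zero is the first Milnor-Witt stem.

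\begin{theorem}[\cite{rso.one,rso.two,aro}]\label{thm:rso}
  Over a field $L$ of characteristic zero, $\unit\to\kq$ is an
  equivalence on the slices in degrees $0$ and $1$, and an isomorphism
  on $\pi_0$. On $\pi_1$ it is surjective, with kernel
  $\KMil(L)/24\cdot\nu$. Moreover,
  $\pi_{1+(0)}\unit_L=\KMW_0(L)\,\eta_\Top+\KMW_2(L)\,\nu$.
\end{theorem}

Let $\F$ be the fiber of $\unit\to\HZ$ over $\Z$. Motivic cohomology
vanishes in negative weights, and it is $\Z$ in weight zero. So $\eta$,
$\eta_\Top$ and $\nu$ lift uniquely to $\F$. The last two define a map
\[ g\colon\Sph:=\Sigma\unit\oplus\Sigma^{1+(2)}\unit\to\F. \]

\begin{lemma}\label{lem:fiber}
  Over every prime field, $\F$ is connective, and $\eta$ induces an
  isomorphism $\Sigma^{(1)}\KWitt\iso\pis_0\F$. In particular
  $\pis_0\F\to\pis_0\unit$ is injective. Over $\Q$, the map $g$ is
  surjective on $\pis_1$.
\end{lemma}

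\begin{proof}
  The spectrum $\F$ is effective, since $\HZ$ is the zero slice of
  $\unit$ \cite{levine}. In weight zero, $\pi_{0+(0)}\F(L)=I(L)$, and
  $\pi_{s+(0)}\F(L)=\pi_{s+(0)}\unit(L)$ for $s\neq0$. By
  Lemma~\ref{lem:weight}, $\F$ is connective and the cofiber of
  $\eta\colon\Sigma^{(1)}\unit\to\F$ is $1$-connective. As $\hyp\eta=0$,
  this gives a surjection $\Sigma^{(1)}\KWitt\to\pis_0\F$. Its composite
  with the map to $\KMW$ is injective by (\ref{eq:kmw}).

  Over $\Q$, the spectrum $\Sigma^{(1)}\KWitt$ is effective: it is the
  fiber of the map from the effective cover of $\KMW$ to $\HZ$
  \cite[Theorem 17]{bachmann.slices}. Hence the $1$-connective cover
  $\F_{\geq1}$ is effective. The map $\Sph\to\F_{\geq1}$ is surjective
  on $\pis_{1+(0)}$ by Theorem~\ref{thm:rso}. Its cofiber is therefore
  $2$-connective by Lemma~\ref{lem:weight}.
\end{proof}

\begin{theorem}\label{thm:purity}
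  The spectrum $\Pur(\unit)$ is $2$-connective, and
  $g\colon\pi_0i^!\Sph\to\pi_0i^!\F$ is surjective.
\end{theorem}

\begin{proof}
  By (\ref{eq:pure}), $\Pur(\unit)\simeq\Pur(\F)$. Apply $\Psi$ to the
  cofiber sequence $\F_{\geq1}\to\F\to\Sigma^{(1)}\KWitt$ over $\Q$.
  Lemmas~\ref{lem:psi} and~\ref{lem:fiber} and
  Proposition~\ref{prop:witt} give two conclusions:
  \begin{enumerate}
  \item[(a)] $\theta_\F$ is a map of connective spectra which is
    bijective on $\pis_0$;
  \item[(b)] $\pis_1\Psi\Sph\to\pis_1\Psi\F$ is surjective.
  \end{enumerate}
  By (a), $\Pur(\unit)$ is $1$-connective. Then $\Pur(\Sph)$ is
  $2$-connective, so $\theta_\Sph$ is surjective on $\pis_1$. By (b), so
  is $\theta_\F$. Together with (a), this shows that $\Pur(\F)$ is
  $2$-connective.

  Finally, (a) and (\ref{eq:glue}) imply that
  $\pi_1\Psi\F\to\pi_0i^!\F$ is surjective. So the second claim follows
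  from (b).
\end{proof}

One arithmetic fact is needed: for every subring $R\subset\Q$,
\begin{equation}\label{eq:soule}
  \pi_0\HZ_R\to\pi_0\HZ_\Q\quad\text{is injective.}
\end{equation}
By (\ref{eq:loc}) it suffices to know this for $R=\Z$. The kernel in
degree $n$ is a quotient of $\bigoplus_pH^{n-2,n-1}(\FF_p)$, which
vanishes unless $n=3$. The group $H^{3,3}(\Z)$ injects into $K_3(\Z)$
because $H^{0,2}(\Z)=0$, and $K_3(\Z)$ injects into $K_3(\Q)$ by
Soul\'e's theorem \cite[Theorem V.6.8]{weibel}. See also
\cite[Theorem 10.1]{kro}.

\begin{theorem}\label{thm:sphere}
  Let $R\subset\Q$ be a subring. Then $\pi_s\unit_R=0$ for $s<0$, and
  the sequence
  \[ 0\to\pi_{0-(n)}\unit_R\to\KMW_n(\Q)\xrightarrow{\partial}
    \bigoplus_p\KMW_{n-1}(\FF_p)\to0 \]
  is exact.
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:purity} and (\ref{eq:purity}), $\pi_si^!\unit=0$
  for $s<-1$, and $\pi_{-1-(n)}i^!\unit\iso\KMW_{n-1}(\FF_p)$. By the
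  definition of $\theta_\unit$, the boundary map
  $\pi_0\unit_\Q\to\pi_{-1}i^!\unit$ satisfies (\ref{eq:residue}), so it
  is $\partial_p$. The map $\partial$ is surjective by
  Proposition~\ref{prop:residue}. Now (\ref{eq:loc}) gives every claim
  except the injectivity of $\pi_0\unit_R\to\pi_0\unit_\Q$.

  The surjectivity of $\partial$ says that
  $\pi_1\Sph_\Q\to\bigoplus_p\pi_0i^!\Sph$ is surjective. By
  Theorem~\ref{thm:purity}, so is $\pi_1\F_\Q\to\bigoplus_p\pi_0i^!\F$.
  Hence $\pi_0\F_R$ injects into $\pi_0\F_\Q$, which injects into
  $\pi_0\unit_\Q$ by Lemma~\ref{lem:fiber}. If $x\in\pi_0\unit_R$
  vanishes over $\Q$, then it lifts to $\pi_0\F_R$ by (\ref{eq:soule}).
  The lift must be zero, and so $x=0$.
\end{proof}

Theorem~\ref{thm:sphere} and Proposition~\ref{prop:residue} prove parts
2 and 3 of Theorem~\ref{thm:main}.

\section{Hermitian $K$-theory}\label{sec:kq}

Over $\Z$, let $\C$, $\G$ and $\N$ be the cofibers of $\unit\to\kq$,
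$\unit\to\KQ$ and $\kq\to\KQ$. They form a cofiber sequence
$\C\to\G\to\N$. Very effective covers commute with essentially smooth
base change \cite[Lemma B.1]{bachmann-hoyois}, so $\C_R$ is the cofiber
of $\unit_R\to\kq_R$ for $R\subset\Q$. By the definition of $\kq$, the
group $\pi_{s+(w)}\N$ vanishes on every essentially smooth $\Z$-scheme
if $s,w\geq0$.

\begin{lemma}\label{lem:N}
  For $s\geq0$ one has $\pis_{s+(0)}i^\ast\N=0$.
\end{lemma}

\begin{proof}
  Let $V$ be a lift of $L$. The group $\pi_{s+(0)}i^!\N(L)$ sits between
  $\pi_{s+1+(0)}\N(V[1/p])=0$ and $\pi_{s+(0)}\N(V)=0$. By
  (\ref{eq:glue}) it remains to prove $\pis_{s+(0)}\Psi\N=0$.

  Over $\Q$, the Wood sequences $\KQ/\eta\simeq\KGL$ and
  $\kq/\eta\simeq\kgl$ \cite{aro} identify $\N/\eta$ with $\KGL/\kgl$.
  This is a filtered colimit of finite extensions of the slices
  $\Sigma^{-q-(q)}\HZ$ with $q\geq1$ \cite{levine}. By (\ref{eq:pure}),
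  $\Psi$ sends these to spectra without homotopy in weights $w\geq0$.
  Thus $\eta$ acts bijectively on $\pis_{s+(w)}\Psi\N$ for $w\geq0$, and
  $\N$ may be replaced by $\N[\eta^{-1}]$.

  The homotopy sheaves of $\KQ_\Q[\eta^{-1}]$ are $\KWitt[\eta^{-1}]$ in
  degrees divisible by $4$, and zero otherwise. So $\N_\Q[\eta^{-1}]$ is
  a filtered colimit of finite extensions of the spectra
  $\Sigma^{-4m}\KWitt[\eta^{-1}]$ with $m\geq1$. By
  Proposition~\ref{prop:witt}, $\Psi\N[\eta^{-1}]$ has no homotopy
  sheaves above degree $-2$.
\end{proof}

\begin{lemma}\label{lem:C}
  The spectrum $i^\ast\C$ is $2$-connective.
\end{lemma}

\begin{proof}
  Since $i^\ast\C$ is very effective, Lemma~\ref{lem:weight} reduces the
  claim to $\pis_{s+(0)}i^\ast\C=0$ for $s\in\{0,1\}$. Consider the maps
  \[ \pis_{s+(0)}i^\ast\C\to\pis_{s+(0)}i^\ast\G\to\pis_{s+(0)}\Psi\G. \]
  The first is injective by Lemma~\ref{lem:N}. The second is injective
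  because $\Pur(\G)\simeq\Sigma\Pur(\unit)$ is $3$-connective, by
  (\ref{eq:pure}) and Theorem~\ref{thm:purity}. The composite factors
  through $\pis_{s+(0)}\Psi\C$. This sheaf vanishes, since $\C_\Q$ is
  $2$-connective by Theorem~\ref{thm:rso} and $\Psi$ preserves
  connectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
  The claim is that $\pi_s\C_R=0$ for $s\leq1$. Two classes in
  $\pi_{2+(2)}\C_\Z$ will be used. Both come from the Wood sequence
  $\KQ/\eta\simeq\KGL$ over $\Z$ \cite[Cor.~8.1.7]{chn}.

  The first is the image of the hyperbolic plane in
  $\pi_{2+(2)}\KQ_\Z=\pi_{2+(2)}\kq_\Z$. Over a field $L$ of
  characteristic zero, the hyperbolic plane generates the symplectic
  $K$-group $\pi_{2+(2)}\kq(L)\iso\Z$.

  The second is a lift of $\nu$. It exists because $\nu$ vanishes in
  $\pi_{1+(2)}\kq_\Z=\pi_{1+(2)}\KQ_\Z$. Indeed, $\eta\nu=0$ over $\Z$
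  \cite{dugger-isaksen}, and $\eta$ is injective on this group since
  $\pi_{2+(3)}\KGL_\Z=K_{-1}(\Z)=0$.

  Let $\D$ be the cofiber of the resulting map
  \[ \Sigma^{2+(2)}\unit\oplus\Sigma^{2+(2)}\unit\to\C. \]
  By Theorem~\ref{thm:rso}, $\C_\Q$ is $2$-effective and $2$-connective,
  and the two classes generate $\pi_{2+(2)}\C(L)$ for every $L$ of
  characteristic zero. Lemma~\ref{lem:weight} shows that $\D_\Q$ is
  $3$-connective, and then so is $\Psi\D$. The spectrum $i^\ast\D$ is
  $2$-connective by Lemma~\ref{lem:C}. By (\ref{eq:glue}), $i^!\D$ is
  $2$-connective for every $p$. Now (\ref{eq:loc}) gives $\pi_s\D_R=0$
  for $s\leq1$. In the same range $\pi_s\Sigma^{2+(2)}\unit_R=0$ by
  Theorem~\ref{thm:sphere}. Hence $\pi_s\C_R=0$ for $s\leq1$.
\end{proof}

\begin{remark}
  The $2$-connectivity of $\C$ over all residue fields does not formally
  imply $\pi_1\C_\Z=0$. For example, let
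  $u\colon\Spec(\Z[1/5])\to\Spec(\Z)$ be the inclusion. Then
  $u_\sharp\unit$ is connective, but localization and
  Theorem~\ref{thm:main} give
  $\pi_{-1-(1)}u_\sharp\unit\iso\FF_5^\times/\{\pm1\}\neq0$.
  Cellularization does not change homotopy groups. So the passage to
  cellular spectra in the proof of \cite[Theorem 5.2]{roendigs} appears
  to need a supplement. The two global classes above provide one.
\end{remark}

\end{document}
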